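# Covariant stochastic products of quantum states: a converse and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aniello constructed associative covariant products of density operators, the twirled products, from irreducible square integrable representations of unimodular groups. They are commutative when the group is abelian. We replace these sufficient conditions by necessary and sufficient ones. An arbitrary closed group of unitary symmetries admits a left-covariant, unital, completely positive product if and only if it is locally compact and acts square integrably. For irreducible amenable groups we characterize the twirled products intrinsically. For every irreducible group we determine when a commutative covariant product exists, without assuming complete positivity, and we classify the completely positive ones.

## 1. Introduction

### Setting

Let $H$ be a separable complex Hilbert space, with inner product linear in the second variable. Write $\mathcal T$ for the trace class, $\mathcal S$ for the density operators (states) and $\mathcal H_2$ for the Hilbert–Schmidt operators. Put $P_\xi=|\xi\rangle\langle\xi|$ for $\xi\in H$.

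A *stochastic product* is a map $\odot:\mathcal S\times\mathcal S\to\mathcal S$ that is affine in each variable. It extends uniquely to a bilinear map on $\mathcal T$, and $\|A\odot B\|_1\le2\|A\|_1\|B\|_1$ [1]. Put $L_\rho\sigma=\rho\odot\sigma=R_\sigma\rho$. Adjoints of maps on $\mathcal T$ refer to the trace pairing with $B(H)$.

Throughout, $G$ is a closed subgroup of $PU(H)=U(H)/\mathbb T$, with the quotient of the strong topology. **We do not assume that $G$ is locally compact.** Let $\widetilde G\subset U(H)$ be its preimage and let $U_g\in\widetilde G$ represent $g$. Put $\alpha_g(A)=U_gAU_g^*$, and $\alpha(\mu)=\int\alpha_g\,d\mu(g)$ for a finite measure $\mu$. A map on $\mathcal T$ is *covariant* if it commutes with every $\alpha_g$. A stochastic product is:

* *left-covariant* if every $R_\sigma$ is covariant;
* *two-sided covariant* if every $L_\rho$ is covariant as well;
* *CP* if $R_\sigma$ is completely positive for every $\sigma\in\mathcal S$;
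* *unital* if "$\rho\odot I=I$", meaning that $\sum_i\rho\odot P_{e_i}=I$ weakly for every $\rho\in\mathcal S$ and an orthonormal basis $(e_i)$.

Unitality says that $\operatorname{tr}L_\rho^*(P_\xi)=\|\xi\|^2$, so it does not depend on the basis. Every product implemented by a quantum channel acting on $\rho\otimes\sigma$ is CP.

Working with closed subgroups loses nothing. By continuity, covariance under a projective unitary representation of any group is equivalent to covariance under the closure of its image.

We call $G$ *square integrable* if it is locally compact and the representation of $\widetilde G$ on $H$ is contained in a multiple of the left regular representation. For irreducible $G$ this is the usual condition that some nonzero matrix coefficient lies in $L^2$.

A *covariant observable* is a normalized positive operator valued measure $E$ on $G$ with $\alpha_g(E(B))=E(gB)$. It defines the *twirled product*
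$$\rho\odot_E\sigma=\alpha(\mu_\rho)\sigma,\qquad \mu_\rho(B)=\operatorname{tr}(\rho E(B)).\tag{1}$$

### Previous results

The main theorem of Aniello [1] assumes a unimodular locally compact group and an irreducible square integrable projective representation. It states that, for $\upsilon\in\mathcal S$ and suitably normalized Haar measure,
$$\rho\odot_\upsilon\sigma=\int\operatorname{tr}\big(\rho\,\alpha_g(\upsilon)\big)\,\alpha_g(\sigma)\,dg\tag{2}$$
is an associative left-covariant stochastic product. It makes $\mathcal T$ a Banach algebra, which is commutative if the group is abelian. The additional probability measure $\varpi$ in [1] amounts to replacing $\upsilon$ by $\int\alpha_{h^{-1}}(\upsilon)\,d\varpi(h)$.

The same paper notes the connection with covariant observables, suggests a non-unimodular extension, and poses the classification of covariant stochastic products as an open problem. The sequels [2, 3] develop the construction and its phase-space form.

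Covariant observables of irreducible representations of locally compact groups are classified in [4, 5]. Werner's operator convolutions [6] were extended to non-unimodular groups in [7, 8]. For the Weyl system, channels on $\rho\otimes\sigma$ that are translation covariant in both inputs fall under the theory of quasifree channels [9]. Beyond that special case, I know of no converse to Aniello's theorem and no classification.

### New results

**Theorem 1.** *For any closed subgroup $G\subset PU(H)$, irreducible or not, the following are equivalent.*

*(a) $G$ is square integrable, and in particular locally compact.*

*(b) There is a left-covariant, unital, CP stochastic product.*

*(c) There is such a product which is associative and makes $(\mathcal T,\|\cdot\|_1)$ a Banach algebra.*

The implication (a)⇒(c) is an easy extension of Aniello's construction. The substance is (b)⇒(a).

If $G$ is irreducible and square integrable, its covariant observables $E_\upsilon$ are parametrized by the states $\upsilon$ (see §3). We write $\odot_\upsilon$ for the corresponding products (1). For unimodular $G$ these are the products (2).

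**Theorem 2.** *Let $G$ be irreducible, square integrable and amenable, not necessarily unimodular. For a left-covariant CP stochastic product the following are equivalent.*

*(a) It equals $\odot_\upsilon$ for some state $\upsilon$.*

*(b) For each $\rho\in\mathcal S$, $L_\rho=\alpha(\mu)$ for some probability measure $\mu$ on $G$.*

*(c) Each $L_\rho$ commutes with every covariant quantum channel.*

*The state $\upsilon$ is unique.*

Condition (c) strengthens associativity, which says that $L_\rho$ commutes with the particular covariant channels $R_\tau$.

**Theorem 3.** *Let $G\subset PU(H)$ be any closed irreducible subgroup, and let $N$ be the closure of its commutator subgroup.*

*(i) A two-sided covariant stochastic product exists if and only if $G$ is square integrable and $N$ is compact.*

*(ii) Every two-sided covariant stochastic product is commutative, associative and unital. Hence these are exactly the commutative left-covariant products.*

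*(iii) The CP ones are exactly the products (2) with $\upsilon$ fixed by $N$. Distinct $\upsilon$ give distinct products.*

Parts (i) and (ii) do not assume complete positivity. Part (iii) solves Aniello's classification problem for two-sided covariant CP products, for all irreducible representations of all groups. In §5 we show that unitality cannot be dropped from Theorem 1, nor amenability from Theorem 2, nor CP from Theorem 3(iii).

We repeatedly use Fell's absorption principle: the tensor product of the regular representation with any unitary representation is a multiple of the regular representation. We also use the following observation.

**Lemma 4.** *Suppose every operator in the weak closure of $\widetilde G$ is zero or unitary. Then $\widetilde G$ and $G$ are locally compact, and $u\to0$ weakly as $u\to\infty$ in $\widetilde G$.*

*Proof.* The weak and strong topologies agree on $U(H)$, and $\widetilde G$ is closed in $U(H)$. So $\widetilde G\cup\{0\}$ is a weakly closed subset of the unit ball, hence weakly compact. ∎

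## 2. Proof of Theorem 1

### (a)⇒(c)

Let $V:H\to L^2(\widetilde G)\otimes\ell^2$ be an isometric intertwiner. If $\widetilde B\subset\widetilde G$ denotes the preimage of $B\subset G$, then $E(B)=V^*(1_{\widetilde B}\otimes I)V$ is a covariant observable.

Now let $E$ be any covariant observable, and write $E(f)=\int f\,dE$. Covariance gives $\mu_{\alpha(\nu)\sigma}=\nu*\mu_\sigma$ for every finite measure $\nu$. Thus (1) is left-covariant, and
$$(\rho\odot_E\sigma)\odot_E\tau=\alpha(\mu_\rho*\mu_\sigma)\tau=\rho\odot_E(\sigma\odot_E\tau).$$
It is unital by monotone convergence. It is CP because $R_\sigma^*(A)=E\big(g\mapsto\operatorname{tr}(A\alpha_g\sigma)\big)$ is a composition of positive maps through a commutative C\*-algebra. Finally, $\|E(f)\|\le\|f\|_\infty$ gives $\|\mu_A\|\le\|A\|_1$ for $A\in\mathcal T$. Hence $\|A\odot_EB\|_1\le\|A\|_1\|B\|_1$.

The implication (c)⇒(b) is trivial.

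### Choi operators

For a bounded linear map $\Phi$ on $\mathcal T$, define its Choi form, a sesquilinear form on the finite rank operators, by
$$q_\Phi\big(|\xi\rangle\langle\phi|,\,|\xi'\rangle\langle\phi'|\big)=\big\langle\xi,\Phi(|\phi\rangle\langle\phi'|)\,\xi'\big\rangle .$$
It is positive exactly when $\Phi$ is completely positive. Let $\pi$ be the unitary representation of $G$ on $\mathcal H_2$ given by $\pi_gZ=U_gZU_g^*$. If $\Phi$ is covariant, then $q_\Phi$ is $\pi$-invariant.

Let $\odot$ be left-covariant, unital and CP. By linearity, unitality gives $\sum_iR_{P_{e_i}}(A)=\operatorname{tr}(A)I$ for all $A\in\mathcal T$. Hence, for every orthonormal basis,
$$\sum_iq_{R_{P_{e_i}}}(Z,Z)=\|Z\|_2^2 .$$
Apply this to an eigenbasis of a positive $\sigma\in\mathcal T$. It follows that $q_{R_\sigma}$ is given by a bounded operator $X_\sigma$ on $\mathcal H_2$, and that
$$0\le X_\sigma\le\|\sigma\|_\infty,\qquad\sum_iX_{P_{e_i}}=1,\qquad X_\sigma\pi_g=\pi_gX_\sigma .\tag{3}$$
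The map $\sigma\mapsto X_\sigma$ extends linearly to $\mathcal T$.

### (b)⇒(a)

**Step 1: an intertwiner.** Fix a state $\sigma=\sum p_iP_{e_i}$ with all $p_i>0$. By (3), $X=X_\sigma=\sum p_iX_{P_{e_i}}$ is injective. Put
$$\kappa(Z)=\big(X^{1/2}(Z^*)\big)^*.$$
Then $\kappa$ is a bounded, positive, injective linear operator on $\mathcal H_2$, so it has dense range. It commutes with $\pi$.

For an orthonormal basis $(Z_k)$ of $\mathcal H_2$ and $\phi\in H$,
$$\sum_k\|\kappa(Z_k)^*\phi\|^2=\sum_{j,k}\Big|\big\langle\, |e_j\rangle\langle\phi|,\,X^{1/2}(Z_k^*)\big\rangle\Big|^2=\sum_j\langle e_j,R_\sigma(P_\phi)e_j\rangle=\|\phi\|^2 .$$
So $\phi\mapsto\sum_kZ_k\otimes\kappa(Z_k)^*\phi$ is an isometry. (It is a Stinespring isometry of $R_\sigma$.) Its adjoint $M:\mathcal H_2\otimes H\to H$ satisfies
$$M(Z\otimes\xi)=\kappa(Z)\xi,\qquad M(uZu^*\otimes u\xi)=u\,\kappa(Z)\xi\quad(u\in\widetilde G).\tag{4}$$

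**Step 2: local compactness.** Let $u_n\in\widetilde G$ converge weakly to $T$. Then $u_nZu_n^*\to TZT^*$ weakly in $\mathcal H_2$, as one checks on rank one operators. In particular $\kappa(TZT^*)=T\kappa(Z)T^*$. Tensor products of weakly convergent sequences of vectors converge weakly, so (4) gives
$$T\kappa(Z)T^*T\xi=T\kappa(Z)\xi .$$
Since $\kappa$ has dense range, $TZ(I-T^*T)=0$ for all $Z\in\mathcal H_2$. Thus $T=0$ or $T^*T=I$. The same holds for $T^*$, so $T$ is zero or unitary.

By Lemma 4, $G$ is locally compact and the matrix coefficients of $\pi$ vanish at infinity. Fix a left Haar measure $dg$, and write $|K|$ for the measure of a set $K$.

**Step 3: an $L^2$ estimate.** Call a unit vector $\psi$ *good* if $\kappa(Z)\psi=c\psi$ for some $Z$ with $\|Z\|_2=1$ and some $c\neq0$.

Good vectors are dense in the unit sphere. Indeed, given a unit vector $\psi_0$, choose $x_n\in\operatorname{ran}\kappa$ with $x_n\to P_{\psi_0}$ in norm. For large $n$, the Riesz projection of $x_n$ for the disc $|z-1|<1/2$ has rank one, and these projections converge to $P_{\psi_0}$. Their ranges contain good vectors converging to $\psi_0$.

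Fix a good $\psi$, with its $Z$ and $c$. For compact $F\subset G$ define a bounded operator
$$S_F:L^2(F)\to\mathcal H_2,\qquad S_Ff=\int_Ff(g)\,\pi_g(P_\psi)\,dg .$$
We bound $\|S_F\|$ independently of $F$. Put $v_g=\pi_gZ\otimes U_g\psi$. By (4),
$$MP_{v_g}M^*=|c|^2\pi_g(P_\psi).$$
Choose a compact symmetric set $K\subset G$ with $|\langle Z,\pi_gZ\rangle|^2\le|c|^4/2$ for $g\notin K$. Then
$$|\langle v_g,v_h\rangle|^2\le1_K(g^{-1}h)+\tfrac12|c|^4\,|\langle U_g\psi,U_h\psi\rangle|^2 .$$
Since $M$ is a contraction, for $f\in L^2(F)$ we get
$$\begin{aligned}|c|^4\|S_Ff\|_2^2&\le\Big\|\int f(g)P_{v_g}\,dg\Big\|_2^2\le\iint|f(g)||f(h)|\,|\langle v_g,v_h\rangle|^2\,dg\,dh\\&\le|K|\,\|f\|^2+\tfrac12|c|^4\,\big\|S_F|f|\big\|_2^2 .\end{aligned}$$
The bound on the first term uses $2|f(g)f(h)|\le|f(g)|^2+|f(h)|^2$, the symmetry of $K$ and left invariance.

Taking the supremum over unit vectors $f$ gives $\|S_F\|^2\le2|K|/|c|^4$. The operators $S_F$ therefore define a bounded operator $S_\psi:L^2(G)\to\mathcal H_2$. It intertwines the left regular representation $\lambda_G$ with $\pi$, and the closure of its range contains $P_\psi$.

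**Step 4: conclusion.** Take a dense sequence of good vectors $\psi_j$. The map $(f_j)\mapsto\sum_j2^{-j}\|S_{\psi_j}\|^{-1}S_{\psi_j}f_j$ is a bounded intertwiner from $\bigoplus_jL^2(G)$ to $\mathcal H_2$ with dense range. By polar decomposition, $\pi$ is contained in a multiple of $\lambda_G$.

Since $\mathbb T$ is compact, $\lambda_G$ is a subrepresentation of $\lambda_{\widetilde G}$. By Fell absorption, $\mathcal H_2\otimes H$ is contained in a multiple of $\lambda_{\widetilde G}$. By (4), the isometry $M^*$ embeds $H$ equivariantly in $\mathcal H_2\otimes H$. So $G$ is square integrable. ∎

Step 2 is in the spirit of Weil's converse to the existence of Haar measure. Step 3 was suggested by the Schmidt–Walters theorem on products with mildly mixing actions [10]. Neither result is used.

## 3. Proof of Theorem 2

Let $G$ be irreducible and square integrable, with left Haar measure $dg$, modular function $\Delta$ and right Haar measure $d_rg=\Delta(g)^{-1}dg$. We use two published results.

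*Duflo–Moore* [11] (see [5] for the projective version). There is a positive injective self-adjoint operator $C$ such that $CU_g=\Delta(g)^{-1/2}U_gC$ and
$$\int|\langle\phi,U_g\psi\rangle|^2dg=\|\phi\|^2\|C\psi\|^2\qquad(\phi\in H,\ \psi\in\operatorname{Dom}C).$$
If $G$ is unimodular, Haar measure can be normalized so that $C=I$.

*Cassinelli–De Vito–Toigo* [4], *Kiukas* [5]. The covariant observables correspond bijectively to the states $\upsilon$ through
$$\langle\phi,E_\upsilon(B)\phi\rangle=\int_B\langle C^{-1}\phi,\alpha_g(\upsilon)C^{-1}\phi\rangle\,d_rg\qquad(\phi\in\operatorname{Dom}C^{-1}).$$

Call $\psi$ *admissible* if $\psi\in\operatorname{Dom}C$ and $\|C\psi\|=1$. The corresponding vectors $C\psi$ are dense in the unit sphere. For admissible $\psi$ and $Z\in\mathcal H_2$, the two results give
$$E_{P_{C\psi}}(B)=\int_B\alpha_g(P_\psi)\,dg,\qquad\int\|ZU_g\psi\|^2dg=\|Z\|_2^2 .\tag{5}$$

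Let $X^\beta_\tau$ be the operators (3) for the product $\odot_\beta$. The next lemma recovers $\beta$ from them by means of a positive functional.

**Lemma 5.** *If $G$ is amenable, there is a state $\omega$ on the C\*-algebra $B(\mathcal H_2)$, possibly not normal, such that $\omega(X_\tau^\beta)=\operatorname{tr}(\beta\tau)$ for all $\beta,\tau\in\mathcal S$.*

*Proof.* The map $(\beta,\tau)\mapsto X^\beta_\tau$ is separately affine and bounded, so it extends to a bounded bilinear map on $\mathcal T$. It therefore suffices to treat $\beta=P_\zeta$ and $\tau=P_\eta$, where $\zeta=C\psi$, $\psi$ is admissible and $\|\eta\|=1$. In this case
$$\langle Z,X^\beta_\tau Z\rangle=\int|\langle\eta,U_g^*ZU_g\psi\rangle|^2dg .\tag{6}$$
For finite rank $Z$ this follows from the definition of the Choi form, and (5) extends it to $\mathcal H_2$.

By amenability there are $h_n\in C_c(G)$, of norm one in $L^2(d_rg)$, such that $\int|h_n(gx)-h_n(g)|^2d_rg\to0$ for each $x\in G$. Fix an admissible $\psi_0$, let $E=E_{P_{C\psi_0}}$, and put
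$$Z_n=\int h_n(x)\,|U_x\psi_0\rangle\langle CU_x\psi_0|\,dx\in\mathcal T .$$
On $\operatorname{Dom}C$ we have $Z_n=E(h_n)C$. Hence
$$U_g^*Z_nU_g\psi=\Delta(g)^{-1/2}E\big(h_n(g\,\cdot)\big)\zeta .$$
Let $m=\langle\zeta,E(\cdot)\zeta\rangle$, a probability measure. The Schwarz inequality $\|E(f)\zeta\|^2\le\int|f|^2dm$ and dominated convergence give
$$\int\big\|U_g^*Z_nU_g\psi-\Delta(g)^{-1/2}h_n(g)\zeta\big\|^2dg\le\iint|h_n(gx)-h_n(g)|^2\,d_rg\,dm(x)\longrightarrow0 .$$
By (5), $\|Z_n\|_2\to1$. By (6), $\langle Z_n,X^\beta_\tau Z_n\rangle\to|\langle\eta,\zeta\rangle|^2$. The $Z_n$ do not depend on $\psi$ or $\eta$, so any weak\* cluster point of the functionals $\langle Z_n,\cdot\,Z_n\rangle$ will do. ∎

Uniqueness in Theorem 2 follows from Lemma 5, and (a)⇒(b)⇒(c) is clear. Assume (c).

**Step 1: the product is unital.** This step uses neither CP nor amenability. For $\sigma,\beta\in\mathcal S$, the map $B\mapsto R_\sigma^*(E_\beta(B))$ is a covariant observable. So it equals $E_\gamma$ for a state $\gamma=\gamma(\sigma,\beta)$. Applying (c) to the covariant channel $(\cdot)\odot_\beta\tau$ gives
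$$\rho\odot(\sigma\odot_\beta\tau)=(\rho\odot\sigma)\odot_\beta\tau=\rho\odot_\gamma\tau .\tag{7}$$

Put $B_n=\sum_{i\le n}\sigma\odot_\beta P_{e_i}$. Twirled products are unital, so $B_n\uparrow I$, and by (7) also $L_\rho B_n\uparrow I$. For the positive operator $a=L_\rho^*(P_\xi)$, normality of the trace gives
$$\operatorname{tr}a=\lim_n\operatorname{tr}(a^{1/2}B_na^{1/2})=\lim_n\langle\xi,(L_\rho B_n)\xi\rangle=\|\xi\|^2 .$$

**Step 2: the state $\upsilon$.** By Step 1, the operators $X_\sigma$ of (3) exist for $\odot$. The functional $\sigma\mapsto\omega(X_\sigma)$ is positive and bounded for the operator norm. So $\omega(X_\sigma)=\operatorname{tr}(\upsilon\sigma)$ for a positive $\upsilon\in\mathcal T$.

By (7), $X_{\sigma\odot_\beta\tau}=X^\gamma_\tau$. Lemma 5 then gives
$$\operatorname{tr}\big(\upsilon\,(\sigma\odot_\beta\tau)\big)=\operatorname{tr}\big(\gamma(\sigma,\beta)\,\tau\big).\tag{8}$$
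Summing over $\tau=P_{e_i}$ shows that $\operatorname{tr}\upsilon=1$.

**Step 3: $\upsilon$ determines the product.** The product $\odot_\upsilon$ also satisfies (c). By Lemma 5, Step 2 assigns to it the same state $\upsilon$. By (8) the two products have the same $\gamma(\sigma,\beta)$. So by (7) their left multiplications $L_\rho$ and $L'_\rho$ agree on all operators $\sigma\odot_\beta\tau$. By linearity this holds for all $\sigma,\tau\in\mathcal T$.

Fix $\rho\in\mathcal S$ and $\xi\in H$, and put $A=(L_\rho-L'_\rho)^*(P_\xi)$. It is self-adjoint, and it is trace class because both products are unital. Take $\sigma=A$, $\beta=P_{C\psi}$ and $\tau=P_\psi$, with $\psi$ admissible. Then
$$0=\operatorname{tr}\big(A\,(A\odot_\beta P_\psi)\big)=\int\langle U_g\psi,AU_g\psi\rangle^2\,dg .$$
The integrand is continuous and nonnegative. So $\langle\psi,A\psi\rangle=0$ on $\operatorname{Dom}C$, and $A=0$. Hence $L_\rho=L_\rho'$. ∎

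## 4. Proof of Theorem 3

In §§4.1–4.4, $G$ is closed and irreducible, and $\odot$ is a two-sided covariant stochastic product.

### 4.1 The structure of $G$

Computing $\alpha_g\rho\odot\alpha_h\sigma$ in two ways gives $\alpha_g\alpha_h(\rho\odot\sigma)=\alpha_h\alpha_g(\rho\odot\sigma)$. So $N$ fixes every product, and in particular some state $\rho_0$.

Let $(g_j)$ be dense in $G$. Since $N$ is normal, it fixes the state $\sum_{j\ge1}2^{-j}\alpha_{g_j}\rho_0$. The kernel of this operator is $G$-invariant, hence zero. The unitaries commuting with it form a product of finite dimensional unitary groups. Therefore **$N$ is compact**.

Take the isotypic decomposition $H=\bigoplus_iH_i\otimes F_i$ under the preimage of $N$ in $U(H)$. The $F_i$ are irreducible, inequivalent and finite dimensional. The algebra of $N$-fixed operators is
$$\mathcal M=\prod_iB(H_i)\otimes I_{F_i}.$$
The maps $\alpha_g$ restrict to mutually commuting automorphisms of $\mathcal M$. By irreducibility they permute the blocks transitively. Hence all blocks have the same stabilizer $G_0\supset N$, which is open by strong continuity.

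For $g\in G_0$ we can write $U_g=\bigoplus_iv_i(g)\otimes w_i(g)$ with unitary factors. Fix a block, labelled $0$. Then $\theta(g)=[v_0(g)]$ defines a continuous homomorphism $\theta:G_0\to PU(H_0)$. It is trivial on $N$ and has abelian image $G_1$.

*The map $\theta$ is proper.* Suppose $\theta(g_n)$ converges. The action of $g_n$ on block $i$ is conjugate, by a fixed $\alpha_h$, to its action on block $0$. So $[v_i(g_n)]$ converges in $PU(H_i)$ for every $i$. Choose phases so that each $v_i(g_n)$ converges strongly to a unitary. Since each $U(F_i)$ is compact, a diagonal subsequence makes all the $w_i(g_n)$ converge. Along it, $g_n$ converges in $G_0$.

It follows that $G_1$ is closed, $\ker\theta$ is compact, and $G_1\cong G_0/\ker\theta$.

Let $\mathcal R$ be a transversal of $G/G_0$. Regard $a\otimes I_{F_0}$ as zero on the other blocks, and define
$$j:B(H_0)\to\mathcal M,\qquad j(a)=\sum_{h\in\mathcal R}\alpha_h(a\otimes I_{F_0}).$$
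This is a normal, unital, $G_0$-equivariant embedding. If $a$ is fixed by $G_1$, then $j(a)$ is fixed by $G$, so $a$ is scalar. Thus $G_1$ is irreducible.

With $\iota(\rho)=\rho\otimes I_{F_0}/\dim F_0$ and $j_*$ the preadjoint of $j$, the formula
$$(\rho,\sigma)\longmapsto j_*(\iota\rho\odot\iota\sigma)\tag{9}$$
defines a two-sided $G_1$-covariant stochastic product on $H_0$.

### 4.2 Commutativity and associativity

Call a nonzero $w\in B(H)$ an *eigenoperator* if $\alpha_g(w)=\chi_w(g)w$ for a character $\chi_w$ of $G$. By Schur's lemma, $w$ is a multiple of a unitary and is determined by $\chi_w$ up to a scalar. So $\Phi^*w\in\mathbb Cw$ for every bounded covariant map $\Phi$.

Apply this to $L_\rho$ and $R_\sigma$. The bilinear form $\operatorname{tr}(w(\rho\odot\sigma))$ on $\mathcal T$ vanishes whenever $\operatorname{tr}(w\rho)=0$ or $\operatorname{tr}(w\sigma)=0$. Hence there is a scalar $k(w)$ with
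$$\operatorname{tr}\big(w(\rho\odot\sigma)\big)=k(w)\operatorname{tr}(w\rho)\operatorname{tr}(w\sigma)\qquad(\rho,\sigma\in\mathcal T).\tag{10}$$

**Lemma 6.** *If $T\in\mathcal T$ is fixed by $N$ and $\operatorname{tr}(Tw)=0$ for every eigenoperator $w$, then $T=0$.*

*Proof.* Let $v\in\widetilde G_1$. Since $G_1$ is abelian, $v\otimes I_{F_0}$ transforms under $G_0$ by a character of $G_0/N$. This character extends to the abelian group $G/N$. For every extension $\chi$, the operator
$$\sum_{h\in\mathcal R}\overline{\chi(h)}\,\alpha_h(v\otimes I_{F_0})$$
is an eigenoperator, because each summand depends only on the coset $hG_0$.

Multiplying $\chi$ by a character of the discrete group $G/G_0$ gives another extension. So the summable function $hG_0\mapsto\overline{\chi(h)}\operatorname{tr}\big(T\alpha_h(v\otimes I_{F_0})\big)$ has zero Fourier transform, and therefore vanishes.

By irreducibility, $\widetilde G_1$ spans a weak\* dense subalgebra of $B(H_0)$. Hence $T$ annihilates $\mathcal M$. Since $T^*\in\mathcal M$, we get $T=0$. ∎

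Let $\Phi$ be bounded and covariant. The operators $\rho\odot\sigma-\sigma\odot\rho$ and $\Phi(\rho\odot\sigma)-\rho\odot\Phi\sigma$ are fixed by $N$. By (10) they annihilate all eigenoperators. So the product is commutative, and
$$\Phi L_\rho=L_\rho\Phi .\tag{11}$$
Taking $\Phi=R_\tau$ gives associativity.

### 4.3 The abelian case

**Proposition 7.** *A closed, irreducible, abelian $G$ that admits a two-sided covariant stochastic product is square integrable.*

The use of an idempotent below is inspired by the role of Shilov's idempotent theorem in the theory of measure algebras [12].

*Proof.* Every $u\in\widetilde G$ is an eigenoperator. Write $\hat\tau(u)=\operatorname{tr}(\tau u)$ for $\tau\in\mathcal T$. A unitary has numerical radius one, so $\sup_{\rho\in\mathcal S}|\hat\rho(u)|=1$. Then (10) gives $|k(u)|\le1$.

*Local compactness.* Let $\Sigma$ be the weak closure of $\widetilde G$. It is closed under adjoints and, by separate weak continuity of multiplication, under products. Fix a state $\rho$. Passing to limits, every $T\in\Sigma$ satisfies
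$$|\operatorname{tr}(T(\rho\odot\rho))|\le|\operatorname{tr}(T\rho)|^2,\qquad\alpha_g(T)\in\mathbb T\,T\quad(g\in G).$$
By the second property and Schur's lemma, $T^*T=tI$ with $0\le t\le1$. The first property, applied to $T^*T\in\Sigma$, gives $t\le t^2$. So $t\in\{0,1\}$. The same holds for $TT^*$.

By Lemma 4, $\widetilde G$ is locally compact and every $\hat\tau$ vanishes at infinity.

*A family of ideals.* Let $\Gamma$ be a countable dense subgroup of $G$, regarded as discrete, and view $\chi_u$ as an element of its compact dual $\widehat\Gamma$. For $f\in\ell^1(\Gamma)$,
$$\widehat{\alpha(f)\tau}(u)=\hat f(\chi_u)\hat\tau(u),\qquad\text{where }\hat f(\chi)=\sum_gf(g)\overline{\chi(g)} .\tag{12}$$
For a neighbourhood $W$ of $1$ in $\widehat\Gamma$ put
$$J_W=\{\tau\in\mathcal T:\hat\tau(u)=0\text{ whenever }\chi_u\in W\}.$$
By (10), this is a closed ideal of the commutative associative algebra $(\mathcal T,\odot)$.

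Every $f\in\ell^1(\Gamma)$ with $\hat f(1)=0$ is a norm limit of functions whose transforms vanish near $1$ [13, §2.6]. So by (12), the closure of the subspace $\bigcup_WJ_W$ contains all $\alpha_g\tau-\tau$ with $g\in\Gamma$, $\tau\in\mathcal T$. By irreducibility, the annihilator of these elements in $B(H)$ is $\mathbb CI$. The closure therefore contains every operator of trace zero, including $\rho\odot\rho-\rho$.

*An idempotent.* Let $a$ be the class of $\rho$ in $\mathcal T/J_W$, and put $d=a^2-a$. Then $\|a\|\le1$, and we can make $\|d\|$ arbitrarily small by choosing $W$. Using the binomial series, define
$$b=a+(a-\tfrac12)\big((1+4d)^{-1/2}-1\big)\in\mathcal T/J_W .$$
In the unitization, $2b-1=(2a-1)(1+4d)^{-1/2}$ and $(2a-1)^2=1+4d$. So $b$ is idempotent. Also $\|b-a\|=O(\|d\|)$ with an absolute constant.

Fix $W$ with $\|b-a\|<1$, and lift $b$ to $p\in\mathcal T$ with $\|p-\rho\|_1<1$. Then $\operatorname{tr}p\ne0$. If $\chi_u\in W$, then $k(u)\hat p(u)^2=\hat p(u)$, so either $\hat p(u)=0$ or $|\hat p(u)|\ge1$.

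Choose $f\in\ell^1(\Gamma)$ with $\hat f(1)=1$ and $\hat f=0$ outside $W$, and let $\tau=\alpha(f)p$. By (12), $\hat\tau(I)\neq0$, and $\hat\tau$ is supported in the compact set $\{|\hat p|\ge1\}$.

*Conclusion.* Choose a matrix coefficient $\varphi$ of $\lambda_{\widetilde G}$ that equals $1$ on this compact set. By Fell absorption, $\hat\tau=\varphi\hat\tau$ is given by a normal functional in a multiple of $\lambda_{\widetilde G}$. It is also given by a normal functional in the representation on $H$.

These two representations are not disjoint. Otherwise their direct sum would generate the direct sum of their von Neumann algebras, which would force $\hat\tau=0$. Since $H$ is irreducible, it is contained in a multiple of $\lambda_{\widetilde G}$. ∎

### 4.4 Necessity in (i), and (ii)

By (9) and Proposition 7, $G_1$ is square integrable. Since $\theta$ is proper and $G_0$ is open, $G$ is locally compact.

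Choose a unit vector $\psi\in H_0$ whose diagonal coefficient is square integrable on $G_1$, and a unit vector $f\in F_0$. The function $|\langle\psi\otimes f,U_g(\psi\otimes f)\rangle|$ vanishes off $G_0$. On $G_0$ it is at most $|\langle\psi,v_0(g)\psi\rangle|$. As $\ker\theta$ is compact, it lies in $L^2(G)$. So $G$ is square integrable, and $N$ is compact by §4.1.

By (11), Step 1 of §3 applies and the product is unital. With §4.2 this proves (ii), since a commutative left-covariant product is clearly two-sided covariant.

### 4.5 Sufficiency in (i), and (iii)

Let $G$ be irreducible and square integrable, with $N$ compact. As an extension of an abelian group by a compact group, $G$ is amenable and unimodular. Normalize $C=I$.

States fixed by $N$ exist, by averaging over $N$. If $\upsilon$ is one, the density $g\mapsto\operatorname{tr}(\rho\,\alpha_g\upsilon)$ is constant on cosets of $N$, hence invariant under conjugation. So $L_\rho$ commutes with every $\alpha_h$, and the CP product $\odot_\upsilon$ is two-sided covariant. This completes (i).

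Conversely, let $\odot$ be two-sided covariant and CP. By (11) and Theorem 2, $\odot=\odot_\upsilon$ for a unique state $\upsilon$. For $n\in N$, right invariance of Haar measure gives
$$\rho\odot_{\alpha_n\upsilon}\sigma=\rho\odot_\upsilon\alpha_{n^{-1}}\sigma=\alpha_{n^{-1}}(\rho\odot_\upsilon\sigma)=\rho\odot_\upsilon\sigma .$$
Uniqueness gives $\alpha_n\upsilon=\upsilon$, which proves (iii). ∎

## 5. Examples and sharpness

**Applications.** The wavelet representation of the non-unimodular group $ax+b$ has associative left-covariant products. It has no commutative one, because its commutator subgroup is not compact. Irreducible unitary principal series representations of $SL_2(\mathbb R)$ have closed image and are not square integrable, so they have no left-covariant unital CP product.

Commutativity does not require an abelian group. For the two-dimensional irreducible representation of $S_3$, let $\upsilon$ be an eigenprojection of a 3-cycle. Then (2) is convolution over $\mathbb Z/2$ of the diagonals of $\rho$ and $\sigma$.

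**Unitality is needed in Theorem 1.** The product $\rho\odot\sigma=\rho$ is associative, CP and left-covariant for every $G$.

**CP is needed in Theorems 2 and 3(iii).** Let $G$ be the Pauli group on $\mathbb C^2$, and describe states by Bloch vectors. The product
$$r\odot s=(r_1s_1,r_2s_2,r_3s_3)$$
is stochastic and two-sided covariant, so it satisfies (11). The Choi matrix of $R_s$ has the eigenvalue $(1+s_1+s_2+s_3)/2$, which is negative at $s=-(1,1,1)/\sqrt3$. The product is therefore not twirled.

**Associativity cannot replace (c) in Theorem 2.** For the same group, $r\odot s=\tfrac13s_3\,r$ is associative, unital, CP and left-covariant. It is not commutative, so it is not a twirled product of this abelian group.

**Amenability is needed in Theorem 2.** Let $\Gamma$ be the free group on a set $S$ of five generators, and let $H=\ell^2(\Gamma)$ with basis $(e_x)$. Let $\widetilde G=\mathbb T^\Gamma\rtimes\Gamma$ consist of the operators $t\lambda_\gamma$, where $t$ is a diagonal unitary and $\lambda_\gamma$ is a left translation. This group is closed, irreducible and unimodular. It is square integrable, with $C=I$ for the product of normalized Haar measure and counting measure.

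Put
$$\upsilon=\tfrac1{15}\Big(4\sum_{s\in S}P_{e_s}-P_\xi\Big),\qquad\xi=\sum_{s\in S}e_s .$$
Then $\operatorname{tr}\upsilon=1$, but $\upsilon$ has the eigenvalue $-1/15$. Formula (2) still defines a left-covariant bilinear map that multiplies traces, and each $L_\rho$ commutes with all covariant channels. We show that it is CP, and hence a stochastic product.

By (6) and linearity in $\upsilon$, the Choi form of $R_{P_\eta}$ at $Z$ equals
$$\tfrac1{15}\Big(4\sum_s\|y_s\|^2-\Big\|\sum_sy_s\Big\|^2\Big).$$
Here the norms are in $L^2(G)$, and
$$y_s(t\lambda_\gamma)=\sum_x\overline{t(\gamma s)}\,t(\gamma x)\,\langle e_{\gamma s},Z^*e_{\gamma x}\rangle\,\eta_x .$$
Split $y_s=y_s'+y_s''$, where $y_s'$ is the term $x=s$. Thus $y_s'(t\lambda_\gamma)=\eta_s\,b(\gamma s)$, with $b(x)=\langle e_x,Z^*e_x\rangle$.

By orthogonality of the characters of $\mathbb T^\Gamma$, the $y''_s$ are orthogonal to one another and to every $y'_{s'}$. Haagerup's inequality for words of length one [14] states that $\|\sum_s\eta_s\lambda_s\|\le2(\sum_s|\eta_s|^2)^{1/2}$, and the same holds for right translations. Hence $\|\sum_sy'_s\|^2\le4\sum_s\|y_s'\|^2$, and the Choi form is nonnegative.

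Finally, suppose $\odot_\upsilon=\odot_{\upsilon'}$ for a state $\upsilon'$, and put $\delta=\upsilon-\upsilon'$. For every $\phi\in H$,
$$0=\langle\phi,(P_\phi\odot_\delta\delta)\phi\rangle=\int\langle\phi,\alpha_g(\delta)\phi\rangle^2\,dg .$$
So $\delta=0$, which is impossible because $\upsilon$ is not positive. Thus (c) does not imply (a) for this group.

**What remains open.** I do not know whether CP can be omitted from Theorem 1(b) for products that are only left-covariant. I also do not classify the left-covariant products outside the hypotheses of Theorems 2 and 3.
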